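\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\inte}{int}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pd}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mX}{\mathcal{X}}
\newcommand{\XY}{\mathcal{X}_{\mathcal{Y}}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\hV}{\widehat{V}}
\renewcommand{\a}{\alpha}
\renewcommand{\k}{\kappa}

\begin{document}
\title[Stability of Y-solitons]
{A short proof of the stability of Y-solitons for the KP-II equation}
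\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mizumachi recently determined the spectrum of the KP-II equation
linearized at a Y-shaped line soliton in an exponentially weighted space,
and proved exponential decay under three families of orthogonality
conditions. We give a short, self-contained proof of both theorems.
Darboux transformations reduce the resolvent equation to three elementary
facts about the heat operator with constant coefficients, and no spectral
theory of one-line solitons is needed.

The earlier decay estimate required an additional weight in the transverse
direction. Our proof also works without it. In particular, zero is a
regular point of the restricted operator, which had been left open.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}
The KP-II equation
\begin{equation}\label{eq:KP}
\pd_x(4\pd_tu+\pd_x^3u+3\pd_x(u^2))+3\pd_y^2u=0
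\end{equation}
models long shallow water waves that vary slowly in the transverse
direction \cite{KP}. Its Cauchy problem around a line soliton was solved in
\cite{MST}. A single line soliton is spectrally stable \cite{APS}. Its
nonlinear stability was derived in \cite{Miz15} from decay estimates for the
linearized flow, in exponentially weighted spaces of the kind used by Pego
and Weinstein \cite{PW} for KdV. Less is known about solutions with several
crests. The linearized flow around elastic $2$-line solitons is analyzed in
\cite{Miz23}, and \cite{Wu} approaches multi-line solitons by inverse
scattering.

We are concerned with the Y-soliton
\begin{equation}\label{eq:Y}
u=2\pd_x^2\log\sum_{j=1}^3e^{\k_jx+\k_j^2y-\k_j^3t}\,,\qquad
\k_1<\k_2<\k_3\,.
\end{equation}
It is a traveling wave with one crest extending to $y=+\infty$ and two
extending to $y=-\infty$. See \cite{CK} for its structure and \cite{WH} for
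its modulation theory.

Let $\mL$ and $\mL_0$ be the linearizations of \eqref{eq:KP} at
\eqref{eq:Y} and at zero. Mizumachi \cite{Miz26} showed that, in a weighted
space adapted to the crests, $\sigma(\mL)$ is the union of $\sigma(\mL_0)$
and the closures of three domains of adjoint eigenvalues. He also proved that
$e^{t\mL}$ decays exponentially under orthogonality conditions, provided the
weight has an extra factor $e^{\nu y}$ for $y>0$, with $\nu>0$. His proof
combines the resolvents of three oblique one-line solitons by a compactness
argument and studies eigenfunctions through ordinary differential equations
in $x$. It then treats separately the curves of continuous spectrum and
their intersections. Decay for $\nu=0$ is left open there.

We prove both theorems without these steps, and we include $\nu=0$.
The linearized Miura maps are conjugate to the heat operators
$\pd_y\pm\pd_x^2$. Modulo the ranges of these maps, $\mL$ and $\mL_0$ act as
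cubic polynomials in $\pd_x$. After a Laplace transform, the orthogonality
conditions say that certain functions, holomorphic in tubes over convex
polygons, vanish on the characteristic parabola of the heat operator. We can
therefore divide by the heat symbol. The division is unbounded only over the
vertices of the polygons. This loss is repaired by a polynomial factor whose
zeros correspond to points of $\sigma(\mL_0)$. As a result, one argument
solves the resolvent equation for every $\lambda\notin\sigma(\mL_0)$.

Several ingredients are borrowed. Miura maps entered stability theory in
\cite{MV,MT}, and \cite{Pompili} studies them on $\R^2$ through the forced
Burgers equation. Their linearizations, the relation of these to heat
operators, the adjoint eigenfunctions, and the use of boundary uniqueness in
Lemma~\ref{lem:boundary} are taken from \cite{Miz23,Miz26}. Polygons of
exponential weights occur in the work of Boiti, Pempinelli and Pogrebkov
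\cite{BPP} on heat operators with soliton potentials. The division estimate
is Malgrange's \cite{Mal}. The ray integrals of a closed form in
Lemma~\ref{lem:liouville} are those of Fokas's method \cite{Fokas}, and we
glue them as one does for the classical Borel transform.

The paper is arranged as follows. Section~\ref{sec:results} describes the
adjoint eigenfunctions and ends with the two theorems.
Section~\ref{sec:darboux} concerns the semigroup and the Darboux identities,
which are verified in Appendix~\ref{sec:app}. Section~\ref{sec:heat} contains
three lemmas on the heat operator. We apply them to $\lambda-\mL$ in
Section~\ref{sec:resolvent} and conclude in Section~\ref{sec:proof}.

\section{Adjoint eigenfunctions of a Y-soliton}
\label{sec:results}
Define $b_1$ and $b_2$ by
\[
P(\beta):=\prod_{j=1}^3(\beta-\k_j)
=\beta^3-b_2\beta^2-b_1\beta-\k_1\k_2\k_3\,.
\]
From now on $z=(x,y)$ denotes the coordinates moving with velocity
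$(b_1,b_2)$. Put
\begin{gather*}
\theta(\beta)=\beta x+\beta^2y\,,\quad \theta_j=\theta(\k_j)\,,\quad
\tau=\sum_je^{\theta_j}\,,\quad \rho_j=\frac{e^{\theta_j}}{\tau}\,,\quad
v=\frac{\tau_x}{\tau}=\sum_j\k_j\rho_j\,.
\end{gather*}
The Y-soliton is $u=2v_x$, and
\[
\mL_0=-\frac14\pd_x^3+b_1\pd_x+b_2\pd_y-\frac34\pd_x^{-1}\pd_y^2\,,\qquad
\mL f=\mL_0f-\frac32\pd_x(uf)\,.
\]
All derivatives of $\rho_j$ are $O(\rho_j)$. Hence all derivatives of the
positive function $v-\k_1$ are $O(v-\k_1)$.

Throughout, $\a>0$ is sufficiently small in terms of $\k_1,\k_2,\k_3$, and
\begin{equation}\label{eq:nu}
0\le\nu\le\a(\k_2-\k_1)\,.
\end{equation}
Let
\[
m_-=\a(\k_1+\k_2)\,,\quad m_+=\a(\k_1+\k_3)+\nu\,,\quad
W=\max_\pm e^{\a x+m_\pm y}\,,
\]
and let $\mX$ be the Hilbert space with norm $\|Wf\|_{L^2(\R^2)}$. The
operator $\pd_x^{-1}=-\int_x^\infty$ is bounded on $\mX$. Both $\mL_0$ and
$\mL$ have the domain $\{f\in\mX\mid\mL_0f\in\mX\}$. We use the bilinear
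pairing $\la f,g\ra=\int fg\,dxdy$, so $\mX^*=\{g\mid g/W\in L^2\}$ and
$\mL^*$ is the transpose of $\mL$. Since $\mL$ is real, this convention does
not affect the spectra.

The adjoint eigenfunctions are
\[
V(\beta)=\pd_x\Bigl(\frac{e^{\theta(\beta)}}{\tau}\Bigr)\,,\qquad
\hV(\beta)=(\k_1-v)\,e^{\theta_1-\theta(\beta)}
\sum_j\frac{\beta-\k_1}{\beta-\k_j}\,\rho_j\,.
\]
To describe the admissible $\beta$, we introduce the directions of the crests,
\[
\be_{12}=(\k_1+\k_2,-1)\,,\quad\be_{23}=(\k_2+\k_3,-1)\,,\quad
\be_{13}=(-\k_1-\k_3,1)\,.
\]
Let $s_{jk}(\beta)$ be the value of $\Re\theta(\beta)-\max_l\theta_l$ at
$z=\be_{jk}$. Explicitly,
\begin{gather*}
s_{12}=-\Re\{(\beta-\k_1)(\beta-\k_2)\}\,,\qquad
s_{23}=-\Re\{(\beta-\k_2)(\beta-\k_3)\}\,,\\
s_{13}=\Re\{(\beta-\k_1)(\beta-\k_3)\}\,.
\end{gather*}
Set
\begin{align*}
D_-&=\{\Re\beta>\k_1-\a,\ s_{12}>0,\ s_{13}>-\nu\}\,,\\
D_+&=\{\k_1<\Re\beta-\a<\k_3,\ s_{12}<0,\ s_{23}<\a(\k_3-\k_1),\
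s_{13}<\nu\}\,.
\end{align*}
Write $D_1=D_-$, and let $D_2$ and $D_3$ be the parts of $D_+$ to the left and
right of the line $2\Re\beta=\k_2+\k_3$, which misses $D_+$. Each $D_j$ lies
within $O(\sqrt\a)$ of $\k_j$. Let
\[
\mD=\mD_1\cup\mD_2\cup\mD_3\,,\qquad
\mD_1=-P(D_1)\,,\quad\mD_2=P(D_2)\,,\quad\mD_3=P(D_3)\,.
\]
Finally, let
$\beta_{jk}^\pm(\eta)=\frac12(\k_j+\k_k)\pm
\{\frac14(\k_k-\k_j)^2+i\eta\}^{1/2}$.

\begin{theorem}\label{thm:spec}
The operator $\mL$ has no eigenvalue in $\mX$, and
\[
\sigma(\mL)=\sigma(\mL_0)\cup\overline{\mD}\,.
\]
Every point of $\mD$ is an eigenvalue of $\mL^*$, and $\mL^*$ has no other
eigenvalue outside $\sigma(\mL_0)$. If $\nu=0$, then
$\sigma(\mL)\subset\{\Re\lambda\le0\}$.
\end{theorem}

\begin{theorem}\label{thm:decay}
The number $b_0=-\max\{\Re\lambda\mid\lambda\in\sigma(\mL_0)\}$ is positive.
For every $b<b_0$ there is a constant $C$ with the following property.
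Suppose that $f\in\mX$ and that, for some $\eta_0>0$ and almost every
$\eta\in[-\eta_0,\eta_0]$,
\begin{equation}\label{eq:orth}
\la f,\hV(\beta_{12}^-(\eta))\ra=\la f,V(\beta_{12}^+(\eta))\ra
=\la f,V(\beta_{13}^+(\eta-i\nu))\ra=0\,,
\end{equation}
where the pairings are limits of integrals over $|y|<R$ as $R\to\infty$. Then
\[
\|e^{t\mL}f\|_\mX\le Ce^{-bt}\|f\|_\mX\qquad\text{for all $t\ge0$.}
\]
\end{theorem}

\begin{remark}
Our space $\mX$ is the space $\mX(\nu)$ of \cite{Miz26}, and \eqref{eq:nu}
contains the range of $\nu$ used there. The sets $D_j$ and $\mD_j$ are those
of \cite{Miz26}. Up to nonzero factors and the sign of $\eta$, the pairings in
\eqref{eq:orth} are the pairings with $g_{12}^{*,+}(\eta)$,
$g_{12}^{*,-}(\eta)$ and $g_{13}^{*,-}(\eta+i\nu)$ in that paper. Thus
Theorem~\ref{thm:spec} with $\nu=0$ gives \cite[Theorem~2.2]{Miz26}, and
Theorem~\ref{thm:decay} with $\nu>0$ gives
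\cite[Theorems~2.3 and 6.5]{Miz26}. The case $\nu=0$ of
Theorem~\ref{thm:decay} settles the question in \cite[Remark~2.4]{Miz26}.
\end{remark}

\section{The linearized flow and Darboux transformations}
\label{sec:darboux}
We first express the weights through polygons. Let
$\pi(\beta)=(\Re\beta,\Re\beta^2)$ and $\pi_j=\pi(\k_j)$, so that
$|e^{\theta(\beta)}|=e^{\pi(\beta)\cdot z}$. The map $\pi$ sends each
half-plane $\pm\Im\beta\ge0$ homeomorphically onto the region on and below
the parabola $\{(a,a^2)\}$. The triangle $\Delta$ with vertices
$\pi_1,\pi_2,\pi_3$ meets this region only at its vertices. Moreover,
$\pi(\beta)\in\Delta$ if and only if all $s_{jk}(\beta)\le0$. Let
\begin{gather*}
I=\{\a\}\times[m_-,m_+]\,,\qquad
T=\{(a,m)\mid a\le\a,\ (\k_1+\k_2)a\le m\le(\k_1+\k_3)a+\nu\}\,,\\
K_+=\Delta+I\,,\qquad K_-=\pi_1-T\,.
\end{gather*}
The inequalities defining $D_\pm$ describe the sides of $K_\pm$. Thus
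$D_\pm=\pi^{-1}(\inte K_\pm)$ and $\overline{D_\pm}=\pi^{-1}(K_\pm)$. We have
\begin{equation}\label{eq:weights}
\max_{\bk\in K_+}e^{\bk\cdot z}\simeq\tau W\,,\qquad
(v-\k_1)\max_{\bk\in T}e^{\bk\cdot z}\lesssim W\,.
\end{equation}
For the second relation, note that $T$ is the convex hull of $I$ and one more
vertex $\bk_0$. With $\zeta=\max_{j=2,3}\{x+(\k_1+\k_j)y\}$,
\[
W=e^{\bk_0\cdot z}e^{\{\a+\nu/(\k_3-\k_2)\}\zeta}\,,\qquad
v-\k_1\lesssim\min\{1,e^{(\k_2-\k_1)\zeta}\}\,.
\]

For a weight $\Omega$, let $\mS[\Omega]$ be the Fr\'echet space of smooth
functions $f$ with $\Omega\,\pd_x^j\pd_y^kf\in L^2$ for all $j,k\ge0$. For a
polygon, segment or point $K$, write
$\mS_K=\mS[\max_{\bk\in K}e^{\bk\cdot z}]$. Let $\mS=\mS_I=\mS[W]$.
By \eqref{eq:weights}, the maps
\[
J_+f=\tau^{-1}f_x\,,\qquad J_-f=(v-\k_1)e^{\theta_1}f_x
\]
send $\mS$ bijectively onto $\mS_{K_+}$ and injectively into $\mS_{-K_-}$,
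respectively.

We use the Laplace transform $\tilde f(p,q)=\int e^{px+qy}f\,dxdy$. The symbol
of $\mL_0$ is
\[
\Lambda(p,q)=\frac14p^3-b_1p-b_2q+\frac{3q^2}{4p}\,,\qquad
\Lambda(\beta-\gamma,\beta^2-\gamma^2)=P(\beta)-P(\gamma)\,.
\]
Let $\Sigma=\Lambda(I+i\R^2)$. Taking $\gamma$ or $\beta$ equal to $\k_j$, we
see that
\begin{equation}\label{eq:vertex}
\pi(\beta)\in\pi_j\pm I\quad\Longrightarrow\quad\pm P(\beta)\in\Sigma\,.
\end{equation}

\begin{lemma}\label{lem:semigroup}
The set $\Sigma$ is closed, $\max\Re\Sigma<0$, and
$\Sigma=\sigma(\mL_0)\subset\sigma(\mL)$. For $\lambda\notin\Sigma$, the
resolvent $(\lambda-\mL_0)^{-1}$ preserves $\mS$. The operator $\mL$ generates
a $C_0$-semigroup on $\mX$, and $e^{t\mL}\mX\subset\mS$ for $t>0$.
\end{lemma}
\begin{proof}
For $p=\a+i\xi$ and $q=2\a a+i\eta$,
\[
\Re\Lambda=\a\Bigl\{P'(a)+\frac{\a^2}4-\frac34\xi^2
-\frac34\frac{(\eta-2a\xi)^2}{\a^2+\xi^2}\Bigr\}\,.
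\]
On $I+i\R^2$ we have $\k_1+\k_2\le2a\le\k_2+\k_3$. The convex function $P'$ is
negative at both ends of this range. Hence, for some $c>0$,
\begin{equation}\label{eq:parabolic}
\Re\Lambda\le-c(|p|^2+|q/p|^2)\le-c|p|^2/2-c|q|\,.
\end{equation}
So $\Sigma$ is closed and $\max\Re\Sigma<0$.

Let $\mX^r$ be the space with norm $\sum_\pm\|e^{\a x+m_\pm y}f\|_{H^r}$. By
the Paley--Wiener theorem in $y$, a bounded continuous function on $I+i\R^2$
that is holomorphic in $q$ is a bounded multiplier on every $\mX^r$. This
applies to $(\lambda-\Lambda)^{-1}$ for $\lambda\notin\Sigma$, and to
$e^{t\Lambda}$. By \eqref{eq:parabolic},
\[
\|e^{t\mL_0}\pd_x^j\|_{\mX^r\to\mX^{r+\eps}}\lesssim t^{-j/2-\eps}
\qquad(j=0,1;\ \eps=0,\tfrac14;\ 0<t\le1)\,.
\]
Multiplication by $u$ is bounded on $\mX^r$. Iteration of Duhamel's formula
therefore yields a $C_0$-semigroup on every $\mX^r$, which maps $\mX^r$ into
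$\mX^{r+1/4}$ for $t>0$. Its generator on $\mX$ is $\mL$, because
$f\mapsto\pd_x(uf)$ has $\mL_0$-bound zero. The semigroup property now gives
$e^{t\mL}\mX\subset\mS$.

Finally, let $(p,q)\in I+i\R^2$. Take $\chi\in C_0^\infty(\R^2)$ with
$\chi(0)\neq0$, and put
$\phi_n=\pd_x\{e^{px+qy}\chi((x+n^2)/n,y/n)\}$. Since $u$ tends to zero
uniformly on the support of $\phi_n$,
\[
\|(\mL^*-\Lambda(p,q))\phi_n\|_{\mX^*}
+\|(\mL_0^*-\Lambda(p,q))\phi_n\|_{\mX^*}=o(\|\phi_n\|_{\mX^*})\,.
\]
Hence $\Sigma\subset\sigma(\mL)\cap\sigma(\mL_0)$.
\end{proof}

Next we introduce the heat operators and the linearized Miura maps,
\[
H_\pm=\pd_y\pm\pd_x^2\,,\qquad B_\pm=H_\pm-2v\pd_x\,,\qquad
H_j=e^{-\theta_j}H_-e^{\theta_j}=H_--2\k_j\pd_x\,,
\]
together with
\begin{equation}\label{eq:M}
\mC=\frac34(\pd_x+\pd_x^{-1}\pd_y+2v)-b_2\,,\qquad
\mM=-\tau^{-1}P(\pd_x)\tau-\mC B_-\,.
\end{equation}
Here and below, functions in operator identities act by multiplication.
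The next two lemmas are computations, carried out in Appendix~\ref{sec:app}.

\begin{lemma}\label{lem:darboux}
On $\mS_\bk$ with $\bk\in I$, and hence on $\mS$,
\begin{align}
&\tau B_-=H_-\tau\,,&&\tau\mL_0=-P(\pd_x)\tau-H_-\tau\mC\,,\label{eq:minus}\\
&J_+B_+=H_+J_+\,,&&J_+\mL=P(-\pd_x)J_+-H_+\tau^{-1}\mC'\,,\label{eq:plus}\\
&\mL_0B_-=B_-\mM\,,&&\mL B_+=B_+\mM\,,\label{eq:intertwine}
\end{align}
where $\mC'$ is a differential operator that preserves these spaces.
\end{lemma}

\begin{lemma}\label{lem:adjoint}
The functions $V$ on $D_+$ and $\hV$ on $D_-$ are holomorphic with values in
$\mX^*\setminus\{0\}$, and
\[
\mL^*V(\beta)=P(\beta)V(\beta)\,,\qquad
\mL^*\hV(\beta)=-P(\beta)\hV(\beta)\,.
\]
For $f,\psi\in\mS$,
\begin{equation}\label{eq:moments}
\la f,V(\beta)\ra=-\la J_+f,e^{\theta(\beta)}\ra\,,\qquad
\la B_+\psi,\hV(\beta)\ra=2(\k_1-\beta)\la J_-\psi,e^{-\theta(\beta)}\ra\,.
\end{equation}
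\end{lemma}

Consequently, the closed subspace
\[
\XY=\{f\in\mX\mid\la f,V\ra=0\text{ on }D_+,\ \la f,\hV\ra=0
\text{ on }D_-\}
\]
is invariant under $e^{t\mL}$. Since $P$ is nonconstant, we also have
\begin{equation}\label{eq:invariant}
(\lambda-\mL)w\in\XY\quad\Longrightarrow\quad w\in\XY
\qquad(\lambda\in\C)\,.
\end{equation}

\begin{lemma}\label{lem:boundary}
If $f\in\mX$ satisfies \eqref{eq:orth}, then $f\in\XY$.
\end{lemma}
\begin{proof}
By \eqref{eq:weights}, each pairing is a finite combination, with holomorphic
coefficients, of integrals $\la g,e^{\pm\theta(\beta)}\ra$ in which
$e^{\pm\bk\cdot z}g\in L^2$ for all $\bk\in K_\pm$. For small $\eta\ne0$, the
map $\pi$ sends the three values of $\beta$ in \eqref{eq:orth} to interior
points of nonvertical sides of $K_-$, $K_+$ and $K_+$.

Fix one such value $\beta_0$, say for $K_+$, and let $\mu$ be the slope of the
side. Put $x'=x+\mu y$ and $\gamma=\beta^2-\mu\beta$, so that
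$\theta(\beta)=\beta x'+\gamma y$. Then $\gamma$ is a holomorphic coordinate
near $\beta_0$, and the side is given by $\Re\gamma=\gamma_0$ for some real
$\gamma_0$. Since $\bk$ can move both ways along the side,
\[
e^{\delta|x'|}\,e^{x'\Re\beta_0+\gamma'y}\,g\in L^2
\]
for some $\delta>0$ and all real $\gamma'$ in a closed one-sided neighborhood
of $\gamma_0$. Apply Plancherel's theorem in $y$ and the Cauchy--Schwarz
inequality in $x'$. It follows that the integral converges, locally in $L^2$
with respect to $\Im\gamma$, as $\Re\gamma\to\gamma_0$ from inside. The same
estimate shows that this boundary value is the $L^2$ limit of the integrals
over $|y|<R$.

Thus the pairing has zero boundary values on an arc. By Morera's theorem its
extension by zero across the arc is holomorphic, so it vanishes near the arc.
Each of the six sets $D_j\cap\{\pm\Im\beta>0\}$ is connected and borders such
an arc. The identity theorem finishes the proof.
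\end{proof}

\section{The heat operator in exponentially weighted spaces}
\label{sec:heat}
For $\bk=(a,m)$, let $R_\bk(\beta)=(\beta-a)^2+a^2-m$ if $m\le a^2$, and let
$R_\bk=1$ otherwise. The zeros of $R_\bk$ are exactly the solutions of
$\pi(\beta)=\bk$.

\begin{lemma}[Division]\label{lem:division}
Let $K$ be a compact convex polygon with nonempty interior. Suppose that
$g\in\mS_{\pm K}$ and that $\la g,e^{\pm\theta(\beta)}\ra=0$ whenever
$\pi(\beta)\in\inte K$. Then $H_\pm\varphi=g$ has a smooth solution such that
\begin{itemize}
\item[(i)] $\varphi\in\mS_{\pm\bk}$ if $\bk$ is the midpoint of a
nondegenerate vertical segment in $K$;
\item[(ii)] $R_\bk(\mp\pd_x)\varphi\in\mS_{\pm\bk}$ for every $\bk\in K$.
\end{itemize}
\end{lemma}
\begin{proof}
The reflection $z\mapsto-z$ reduces the lemma to the upper sign. The function
$\tilde g$ is holomorphic on $\inte K+i\R^2$ and vanishes where $q=p^2$. So
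$\Phi=\tilde g/(p^2-q)$ is holomorphic there.

On the circle $|w|=\eps$ we have $|w-c|=|\eps-\bar cw/\eps|$ for any $c\in\C$.
Take $c=p^2-q$ and apply the mean value property to
$(\eps-\bar cw/\eps)\Phi(p,q+w)$. This gives
\[
\eps|\Phi(p,q)|\le\frac1{2\pi}\int_0^{2\pi}|\tilde g(p,q+\eps e^{it})|\,dt
\]
whenever $\Re(p,q)$ lies in
$K_\eps=\{\bk\mid\bk\pm(0,\eps)\in\inte K\}$. Hence $\Phi$ and its products
with polynomials are bounded in $L^2(\bk+i\R^2)$, uniformly for
$\bk\in K_\eps$.

We use the Paley--Wiener theorem for tubes
\cite[Chapter~III, Theorem~2.3]{SW}: a holomorphic function with such a bound
over an open convex set is the Laplace transform of a function $\varphi$ for
which $\|e^{\bk\cdot z}\varphi\|_{L^2}$ is bounded on that set. As the $K_\eps$
increase to $\inte K$, we obtain a single $\varphi$ with $H_+\varphi=g$. By
Fatou's lemma, $\varphi\in\mS_\bk$ for $\bk\in\overline{K_\eps}$. This proves
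(i).

If $\Re(p,q)=\bk=(a,m)$, then $(p-a)^2+a^2-m=\Re(p^2-q)$. For $\bk\in\inte K$,
Plancherel's theorem therefore gives
\[
\|e^{\bk\cdot z}\{(\pd_x+a)^2+a^2-m\}\varphi\|_{L^2}
\le\|e^{\bk\cdot z}g\|_{L^2}\,.
\]
If $m>a^2$, it also gives
$(m-a^2)\|e^{\bk\cdot z}\varphi\|_{L^2}\le\|e^{\bk\cdot z}g\|_{L^2}$. The same
bounds hold for derivatives, and Fatou's lemma extends them to all
$\bk\in K$.
\end{proof}

The other two lemmas use the $1$-form
\begin{equation}\label{eq:form}
\omega_\beta(A,G)=e^{-\theta(\beta)}\{A\,dx+(A_x+\beta A+G)\,dy\}\,.
\end{equation}
It is closed if and only if $H_-A=(\pd_x-\beta)G$.

\begin{lemma}[Uniqueness]\label{lem:liouville}
If $h\in\tau\mS$ and $H_-h=0$, then $h=0$. Equivalently, $B_-$ is injective
on $\mS$.
\end{lemma}
\begin{proof}
We may take $\nu=0$, since this gives the largest space. Let
$\omega=\omega_\beta(h,0)$. By the Sobolev and trace inequalities,
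$|h|+|h_x|\lesssim\tau/W$, and $h/\tau$ and $h_x/\tau$ are square integrable on
the three rays $\R_+\be_{jk}$, where $W\ge1$. Hence
\[
F_{jk}(\beta)=\int_{\R_+\be_{jk}}\omega
\]
is holomorphic on $\{s_{jk}>0\}$, and
$|F_{jk}|\lesssim(1+|\beta|)s_{jk}^{-1/2}$.

Any two of these functions agree where both are defined. Indeed, the rays cut
the plane into three convex sectors, in the $j$th of which $\theta_j$ is
largest. For $j=2,3$ we have $W\ge1$ in the sector. If the linear function
$\theta_j-\Re\theta(\beta)$ is negative on both boundary rays, then $\omega$
decays exponentially in the sector, and Stokes' theorem applies. For $j=1$,
the function $\log W$ vanishes on the boundary rays and is linear on each side
of the negative $x$-axis. So the same argument applies if, in addition,
$\Re\beta<\k_1-\a$. Both components of $\{s_{12}>0,\ s_{13}>0\}$ contain such
points, and the identity theorem gives $F_{12}=F_{13}$.

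Let $s=\max s_{jk}$, which is comparable to the distance from $\pi(\beta)$ to
$\Delta$. We have obtained a holomorphic function $F$ on
$\{s>0\}=\C\setminus\{\k_1,\k_2,\k_3\}$ with
$|F|\lesssim(1+|\beta|)s^{-1/2}$. The sides of $\Delta$ are transversal to the
parabola, so
\[
s\gtrsim|\Re\beta-\k_j|+(\Im\beta)^2\qquad\text{near $\k_j$.}
\]
Thus $F$ is square integrable near $\k_j$, and its singularities are
removable. Since $s\to\infty$ as $\beta\to\infty$, the function $F$ is a
polynomial.

For large positive $\beta$, rotating the ray $\R_+\be_{13}$ gives
$F(\beta)=\int_0^\infty e^{-\beta x}h(x,0)\,dx$, which tends to $0$. Hence
$F=0$, and $h(x,0)=0$ for $x\ge0$. Every translate of $h$ satisfies the same
hypotheses, so $h=0$.
\end{proof}

We record a consequence of Minkowski's inequality. If $\be\in\R^2$ and
$\Omega(z+t\be)\ge e^{ct}\Omega(z)$ for some $c>0$ and all $t\ge0$, then
\begin{equation}\label{eq:direction}
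\text{$\be\cdot\nabla$ is bijective on $\mS[\Omega]$, with inverse
$g\mapsto-\int_0^\infty g(\cdot+t\be)\,dt$.}
\end{equation}
In this case a closed form $\omega$ with coefficients in $\mS[\Omega]$ has the
primitive $(\be\cdot\nabla)^{-1}\omega(\be)\in\mS[\Omega]$.

\begin{lemma}[Existence]\label{lem:poincare}
Let $Q$ be a polynomial with no zero in $\overline{D_-}$. If
$A,G\in\tau\mS$ and $H_-A=Q(\pd_x)G$, then there is $h\in\tau\mS$ with
$Q(\pd_x)h=A$ and $H_-h=G$.
\end{lemma}
\begin{proof}
It suffices to treat $Q(\pd_x)=\pd_x-\beta$. For if
$Q(\pd_x)=(\pd_x-\beta)Q_1(\pd_x)$, we apply this case to $(A,Q_1(\pd_x)G)$ to
get $h_1$, and then use induction on the pair $(h_1,G)$.

The form $\omega_\beta(A,G)$ is closed. If $F$ is a primitive, then
$h=e^{\theta(\beta)}F$ solves both equations. These equations express
$\nabla h$ through $h$ and the data, so we need only arrange $h\in\tau\mX$.
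This means that $e^{\ell_\pm}F\in L^2(\pm y>0)$ for both signs, where
\[
\ell_\pm(z)=\Re\theta(\beta)+\a x+m_\pm y-\max_j\theta_j\,.
\]
The coefficients of the form belong to both spaces $\mS[e^{\ell_\pm}]$. Each
$\ell_\pm$ is concave and positively homogeneous. So \eqref{eq:direction}
applies to $e^{\ell_\pm}$ as soon as $\ell_\pm(\be)>0$. Let $a=\Re\beta$.

Suppose first that $a+\a\notin(\k_1,\k_3)$. The left side of the polygon
$\Delta-I$ lies in $K_-$, and its right side lies above the parabola. Hence
$\pi(\beta)\notin\Delta-I$. A separating direction $\be$ has
$\ell_+(\be)>0$ and $\ell_-(\be)>0$, and \eqref{eq:direction} gives $F$.

Now let $\k_1<a+\a<\k_3$, so that $\ell_\pm<0$ at $(1,0)$ and $(-1,0)$. Put
\[
L_+=\ell_+(\be_{13})=s_{13}+\nu\,,\qquad
L_-=\max\{\ell_-(\be_{12}),\ell_-(\be_{23})\}
=\max\{s_{12},\,s_{23}+\a(\k_3-\k_1)\}\,.
\]
We claim that $L_+L_-<0$. If both numbers are $\le0$, then
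$\pi(\beta)\in\Delta$ and $s_{23}<0$, so $\beta=\k_1\in\overline{D_-}$. If both
are $\ge0$, then $(a-\k_1)(\k_3-a)\le\nu$. By \eqref{eq:nu} and $a<\k_3-\a$,
this forces $a\le\k_2-\a$. Since $s_{12}-s_{23}=(\k_2-a)(\k_3-\k_1)$, we get
$s_{12}=L_-\ge0$, and again $\beta\in\overline{D_-}$. This proves the claim.

Say $L_+>0>L_-$; the other case is the same with the signs exchanged. Then
\eqref{eq:direction} gives a primitive $F\in\mS[e^{\ell_+}]$. In the lower
half-plane, $\ell_-$ is linear between consecutive directions $(-1,0)$,
$\be_{12}$, $\be_{23}$, $(1,0)$, and negative at each of them. So on every ray
there, $\ell_-=-c|z|$ with $c$ bounded away from zero. Along the ray, for
$r=|z|\ge1$,
\[
r^{1/2}e^{-cr}|F(r)-F(1)|\le\int_1^r(1+r-t)^{1/2}e^{-c(r-t)}\,
t^{1/2}e^{-ct}|F'(t)|\,dt\,.
\]
Young's inequality and integration over the angle give
$e^{\ell_-}F\in L^2(y<0)$.
\end{proof}

\section{Absence of eigenvalues and solvability of the resolvent equation}
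\label{sec:resolvent}

\begin{proposition}\label{prop:injective}
For every $\lambda\in\C$, the operator $\lambda-\mL$ is injective.
\end{proposition}
\begin{proof}
Let $\mL w=\lambda w$. Then $w=e^{-\lambda}e^{\mL}w\in\mS$, and $w\in\XY$ by
\eqref{eq:invariant}. By \eqref{eq:moments}, Lemma~\ref{lem:division} applies
to $J_+w$ on $K_+$. Let $\bk$ be the midpoint of $I$. Part (i), at the three
points $\pi_j+\bk$, gives $\tau\varphi\in\mS_\bk$. By \eqref{eq:plus},
$w=B_+\psi$ with $\psi=\pd_x^{-1}(\tau\varphi)\in\mS_\bk$.

The symbol of $H_+$ is nonzero almost everywhere on $\pi_1+\bk+i\R^2$, so
\eqref{eq:plus} shows that $B_+$ is injective on $\mS_\bk$. Then
\eqref{eq:intertwine} gives $\mM\psi=\lambda\psi$ and
$(\lambda-\mL_0)B_-\psi=0$. Since $\Lambda\ne\lambda$ almost everywhere on
$\bk+i\R^2$, we get $B_-\psi=0$. Hence $w=(B_+-B_-)\psi=2\psi_{xx}$, so
$\psi\in\mS$. Lemma~\ref{lem:liouville} yields $\psi=0$.
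\end{proof}

\begin{proposition}\label{prop:surjective}
Let $\lambda\notin\Sigma$ and $f\in\mX$. Assume either
\[
\textup{(a)}\quad\lambda\notin\overline{\mD}\,,\qquad\text{or}\qquad
\textup{(b)}\quad f\in\XY\,.
\]
Then $f$ belongs to the range of $\lambda-\mL$.
\end{proposition}
\begin{proof}
Since $f-e^{\mL-\lambda}f=(\lambda-\mL)\int_0^1e^{t(\mL-\lambda)}f\,dt$, we may
assume that $f\in\mS$.

\emph{Step 1.} We show that
\begin{equation}\label{eq:step1}
f\in(\lambda-\mL)\mS+B_+\psi\qquad\text{for some $\psi\in\mS$,}
\end{equation}
with $B_+\psi\in\XY$ in case (b). By \eqref{eq:plus}, the map $J_+$ identifies
the quotient $\mS/B_+\mS$ with $\mS_{K_+}/H_+\mS_{K_+}$, and it turns the
action of $\mL$ into that of $P(-\pd_x)$.

In case (a), each root $\beta$ of $P(\beta)=\lambda$ has
$\pi(\beta)\notin K_+$. Choose $\be=(e_1,e_2)$ with
$(\bk-\pi(\beta))\cdot\be>0$ for all $\bk\in K_+$. By \eqref{eq:direction}, the
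operator
\[
e^{-\theta(\beta)}(\be\cdot\nabla)e^{\theta(\beta)}
=(\pd_x+\beta)\{e_1+e_2(\beta-\pd_x)\}+e_2H_+
\]
maps $\mS_{K_+}$ onto itself. So each factor $\pd_x+\beta$ of
$\lambda-P(-\pd_x)$ is surjective on the quotient, and \eqref{eq:step1}
follows.

In case (b), let $R$ be the product of the $R_\bk$ over the six points
$\bk=\pi_j+(\a,m_\pm)$, whose convex hull is $K_+$. By \eqref{eq:moments} and
Lemma~\ref{lem:division}(ii), $R(-\pd_x)J_+f\in H_+\mS_{K_+}$. Let
$r(\mu)=\prod(\mu-P(\beta))$, where $\beta$ runs over the zeros of $R$ with
multiplicity. Then $R$ divides $r\circ P$, so $r(\mL)f\in B_+\mS\cap\XY$. By
\eqref{eq:vertex}, $r(\lambda)\ne0$. Since
$r(\lambda)f-r(\mL)f\in(\lambda-\mL)\mS$, we obtain \eqref{eq:step1} with
$B_+\psi=r(\mL)f/r(\lambda)$.

\emph{Step 2.} By \eqref{eq:intertwine}, it remains to find $\psi'\in\mS$ with
$(\lambda-\mM)\psi'=\psi$. Put
\[
U=B_-\psi\,,\qquad U'=(\lambda-\mL_0)^{-1}U\in\mS\,,\qquad Q=\lambda+P\,.
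\]
Then \eqref{eq:minus} gives
\begin{equation}\label{eq:compatible}
Q(\pd_x)(\tau U')=H_-\{\tau(\psi-\mC U')\}\,.
\end{equation}

In case (a), $Q$ has no zero in $\overline{D_-}$. Lemma~\ref{lem:poincare}
gives $\psi'\in\mS$ with $Q(\pd_x)(\tau\psi')=\tau(\psi-\mC U')$ and
$B_-\psi'=U'$. By \eqref{eq:M}, $(\lambda-\mM)\psi'=\psi$.

In case (b), it is enough to prove that $\tau U'$ belongs to the space
$\mathcal R=H_-(\tau\mS)$. Indeed, then $U'=B_-\psi'$ with $\psi'\in\mS$, and
$B_-\{(\lambda-\mM)\psi'-\psi\}=0$ by \eqref{eq:intertwine}, so
Lemma~\ref{lem:liouville} applies. Note that $\mathcal R$ is invariant under
$\pd_x$. We consider the three terms of $\tau U'=\sum_je^{\theta_j}U'$.

At $p=\a+i\xi$ and $\Re q=m$, the symbol of $H_j$ has real part
$\xi^2+2\a\k_j-\a^2-m$. So $H_3$ is invertible on $\mS$, and $H_2$ is
invertible on $\mS_{(\a,m_-)}$. Convexity of the exponential function gives
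$\rho_2\le e^{-(\k_2-\k_1)(\k_3-\k_2)y}$. As $m_+-m_-=O(\a)$, this implies
$\rho_2\mS_{(\a,m_-)}\subset\mS$. Hence
\[
e^{\theta_j}U'=H_-(\tau\rho_jH_j^{-1}U')\in\mathcal R\qquad(j=2,3)\,.
\]

For $j=1$ we use the identity
$e^{\theta_1}U=H_-(e^{\theta_1}\psi)-2J_-\psi$. Since $B_+\psi\in\XY$,
\eqref{eq:moments} shows that Lemma~\ref{lem:division} applies to $J_-\psi$ on
$K_-$. Let $R_1$ be the product of the $R_\bk$ over the two points
$\bk=\pi_1-(\a,m_\pm)$. Part (ii) gives
$R_1(\pd_x)J_-\psi\in H_-(e^{\theta_1}\mS)$, and therefore
$R_1(\pd_x+\k_1)U\in H_1\mS$. The multiplier $(\lambda-\mL_0)^{-1}$ commutes
with these operators, so the same holds for $U'$. That is,
$R_1(\pd_x)(e^{\theta_1}U')\in\mathcal R$.

Thus $R_1(\pd_x)(\tau U')\in\mathcal R$, and
$Q(\pd_x)(\tau U')\in\mathcal R$ by \eqref{eq:compatible}. The polynomials
$R_1$ and $Q$ are coprime by \eqref{eq:vertex}. B\'ezout's identity gives
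$\tau U'\in\mathcal R$.
\end{proof}

\section{Proof of Theorems~\ref{thm:spec} and \ref{thm:decay}}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:spec}]
Lemmas~\ref{lem:semigroup} and \ref{lem:adjoint} show that $\mD$ consists of
eigenvalues of $\mL^*$ and that
$\sigma(\mL_0)\cup\overline{\mD}\subset\sigma(\mL)$.
Propositions~\ref{prop:injective} and \ref{prop:surjective}(a) give the absence
of eigenvalues and the reverse inclusion.

For $\beta=a+i\xi$ and $\{j,k,l\}=\{1,2,3\}$,
\[
\Re P(\beta)=(a-\k_l)\Re\{(\beta-\k_j)(\beta-\k_k)\}-\xi^2(2a-\k_j-\k_k)\,.
\]
Let $\nu=0$. With $l=3$, both terms are $\ge0$ on $D_1$ and $\le0$ on $D_2$.
With $l=2$, both are $\le0$ on $D_3$. Hence
$\sigma(\mL)\subset\{\Re\lambda\le0\}$.

It remains to show that an eigenvalue $\lambda\notin\Sigma$ of $\mL^*$ lies in
$\mD$. Let $\phi\neq0$ be a continuous functional on $\mX$ that annihilates the
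range of $\lambda-\mL$. Put $Q_\pm=\lambda\mp P$ and
$\mathcal T_\pm=J_\pm\mS$, that is,
\[
\mathcal T_+=\mS[\tau W]\,,\qquad
\mathcal T_-=\mS[e^{-\theta_1}W/(v-\k_1)]\,.
\]
We claim that, for one choice of sign, some nonzero continuous functional on
$\mathcal T_\pm$ annihilates $H_\pm\mathcal T_\pm$ and
$Q_\pm(\mp\pd_x)\mathcal T_\pm$. If $\phi B_+=0$, then $\phi J_+^{-1}$ does so
by \eqref{eq:plus}. Otherwise take $\phi B_+J_-^{-1}$. By \eqref{eq:moments} and
Proposition~\ref{prop:surjective}(b), it annihilates every
$g\in\mathcal T_-$ with $\la g,e^{-\theta(\beta)}\ra=0$ on $D_-$. All elements
of $H_-\mathcal T_-$ have this property. So does
$Q_-(\pd_x)J_-\psi-J_-(\lambda-\mM)\psi$ for $\psi\in\mS$, by
\eqref{eq:intertwine} and Lemma~\ref{lem:adjoint}. Since
$\phi B_+(\lambda-\mM)=0$, the claim follows.

Compose this functional with the linear factors of $Q_\pm(\mp\pd_x)$ one at a
time, and stop just before it becomes zero. We obtain a nonzero functional that
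annihilates the ranges of $H_\pm$ and $\pd_x\pm\beta$, for some zero $\beta$ of
$Q_\pm$. As a distribution it is a nonzero multiple of $e^{\pm\theta(\beta)}$.
Convolution with a suitable test function multiplies this exponential by a
nonzero constant, so the functional is even continuous in the weighted $L^2$
norm. Therefore
\[
e^{\theta(\beta)}/(\tau W)\in L^2\qquad\text{or}\qquad
(v-\k_1)e^{\theta_1-\theta(\beta)}/W\in L^2\,,
\]
according to the sign. The first condition means $\beta\in D_+$, by
\eqref{eq:weights}. The second, tested on half-strips in the directions
$(1,0)$, $\be_{12}$ and $\be_{13}$, gives the three inequalities defining
$D_-$. Hence $\lambda=\pm P(\beta)\in\mD$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decay}]
By Lemma~\ref{lem:semigroup}, $b_0>0$. By Lemma~\ref{lem:boundary},
$f\in\XY$. Propositions~\ref{prop:injective} and \ref{prop:surjective}(b),
together with \eqref{eq:invariant}, give
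\[
\sigma(\mL|_{\XY})\subset\Sigma=\sigma(\mL_0)\,.
\]
For $t>0$ the operator $e^{t\mL}$ maps into the domain of $\mL$, so the
restricted semigroup is continuous in operator norm for $t>0$. The growth bound
of an eventually norm-continuous $C_0$-semigroup equals the supremum of the
real parts of the spectrum of its generator
\cite[Corollary~IV.3.11]{EN}. Here it is at most $-b_0$.
\end{proof}

\appendix
\section{Proof of Lemmas~\ref{lem:darboux} and \ref{lem:adjoint}}
\label{sec:app}

\begin{proof}[Proof of Lemma~\ref{lem:darboux}]
We have $H_-\tau=P(\pd_x)\tau=0$ as functions, and hence $v_y=v_{xx}+2vv_x$.
Leibniz's rule gives $B_-=\tau^{-1}H_-\tau$. Its formal transpose is
$\pd_y+\pd_x^2-2\pd_xv=\tau H_+\tau^{-1}$, up to sign, and this gives
$J_+B_+=H_+J_+$. Next,
\begin{align*}
\tau^{-1}P(\pd_x)(\tau\psi)={}&\psi_{xxx}+(3v-b_2)\psi_{xx}
+(3v_x+3v^2-2b_2v-b_1)\psi_x\,,\\
(\pd_x+\pd_x^{-1}\pd_y+2v)B_-\psi={}&\pd_x^{-1}\psi_{yy}-\psi_{xxx}
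-4v\psi_{xx}-(2v_x+4v^2)\psi_x\\
&+2v\psi_y-2\pd_x^{-1}(v\psi_x)_y\,.
\end{align*}
Substituting into \eqref{eq:M}, we find
\begin{equation}\label{eq:Mexplicit}
\mM\psi=\mL_0\psi-\frac32\{v_x\psi_x+v\psi_y-\pd_x^{-1}(v\psi_x)_y\}\,.
\end{equation}
The $x$-derivative of the braces is $v_xB_+\psi$, so
\begin{equation}\label{eq:key}
\pd_x\mM=\mL_0\pd_x-\frac34uB_+\,.
\end{equation}

The same computation applies with $e^{\theta_j}$ in place of $\tau$. Then
$v=\k_j$ and the braces in \eqref{eq:Mexplicit} vanish. Writing $\mC_j$ for
$\mC$ with $v=\k_j$, we get
\begin{equation}\label{eq:constant}
\mL_0=-P(\pd_x+\k_j)-\mC_jH_j=-P(\pd_x+\k_j)-H_j\mC_j\,.
\end{equation}
Multiply by $e^{\theta_j}$ and sum, using $\sum_je^{\theta_j}\mC_j=\tau\mC$.
This proves \eqref{eq:minus}. Since $B_-$ commutes with $\tau^{-1}P(\pd_x)\tau$,
it follows that $\mL_0B_-=B_-\mM$. From $B_+=B_-+2\pd_x^2$ and \eqref{eq:key},
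\[
B_+\mM=\mL_0B_-+2\mL_0\pd_x^2-\frac32\pd_xuB_+=\mL B_+\,.
\]
Finally, \eqref{eq:key} and \eqref{eq:M} give the identity of differential
operators
\[
\mL_0\pd_x-\frac32u\pd_x^2=-\pd_x\tau^{-1}P(\pd_x)\tau
+\Bigl(\frac34u-\pd_x\mC\Bigr)\tau^{-1}H_-\tau\,.
\]
The formal transpose of the left side is $\pd_x\mL$. Transposing and dividing
by $\tau$, we obtain \eqref{eq:plus}, with $\mC'$ the transpose of
$\frac34u-\pd_x\mC$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:adjoint}]
By \eqref{eq:weights}, $V(\beta)$, $\hV(\beta)$ and all their derivatives are
$O(We^{-\eps|z|})$, locally uniformly in $\beta$. This gives holomorphy and
justifies integration by parts. Neither function vanishes identically, since
$v$ is nonconstant and the $\rho_j$ are linearly independent. By
Lemma~\ref{lem:semigroup}, $\mS$ is a core for $\mL$, so it suffices to test
against $\mS$. The first formula in \eqref{eq:moments} is an integration by
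parts. The eigenvalue equation for $V$ then follows from \eqref{eq:plus},
because $e^{\theta(\beta)}$ annihilates the range of $H_+$.

For $\hV$ we may assume $\Re\beta<\k_1$, by analytic continuation. Let
\[
d=\k_1-\beta\,,\qquad E=e^{\theta_1-\theta(\beta)}\,,\qquad
\chi=E\sum_j\frac{\rho_j}{\beta-\k_j}\,.
\]
Then $\hV=-d(E+\chi_x)$. These functions decay exponentially as $x\to-\infty$.
The computations above remain valid for them with
$\pd_x^{-1}=\int_{-\infty}^x$, which is also the antiderivative occurring in
$\mL^*=-\mL_0+\frac32u\pd_x$.

We have $\mL_0E=P(\beta)E$ and $H_jE=2d(\beta-\k_j)E$. Hence $B_-\chi=2dE$, and
\eqref{eq:constant} gives $\mM\chi=P(\beta)\chi$. Thus
$B_+\chi=2\pd_x(E+\chi_x)$ satisfies $\mL B_+\chi=P(\beta)B_+\chi$. Since
$\mL\pd_x=-\pd_x\mL^*$, we get $\mL^*\hV=-P(\beta)\hV$.

The transpose of $B_+$ is $-\pd_xB_-\pd_x^{-1}$, and $B_-E=2d(\beta-v)E$. It
therefore maps $\hV$ to
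\[
\pd_xB_-(E+d\chi)=2d\,\pd_x\{(\k_1-v)E\}\,.
\]
One more integration by parts gives the second formula in \eqref{eq:moments}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{APS} J.~C. Alexander, R.~L. Pego and R.~L. Sachs,
\emph{On the transverse instability of solitary waves in the
Kadomtsev--Petviashvili equation}, Phys. Lett. A \textbf{226} (1997), 187--192.

\bibitem{BPP} M. Boiti, F. Pempinelli and A.~K. Pogrebkov,
\emph{Heat operator with pure soliton potential: properties of Jost and dual
Jost solutions}, arXiv:1105.3681.

\bibitem{CK} S. Chakravarty and Y. Kodama,
\emph{Soliton solutions of the KP equation and application to shallow water
waves}, Stud. Appl. Math. \textbf{123} (2009), 83--151.

\bibitem{EN} K.-J. Engel and R. Nagel,
\emph{One-parameter semigroups for linear evolution equations},
Graduate Texts in Mathematics 194, Springer, 2000.

\bibitem{Fokas} A.~S. Fokas,
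\emph{A unified approach to boundary value problems}, SIAM, 2008.

\bibitem{KP} B.~B. Kadomtsev and V.~I. Petviashvili,
\emph{On the stability of solitary waves in weakly dispersing media},
Soviet Phys. Dokl. \textbf{15} (1970), 539--541.

\bibitem{Mal} B. Malgrange,
\emph{Existence et approximation des solutions des \'equations aux d\'eriv\'ees
partielles et des \'equations de convolution},
Ann. Inst. Fourier \textbf{6} (1956), 271--355.

\bibitem{MV} F. Merle and L. Vega,
\emph{$L^2$ stability of solitons for KdV equation},
Int. Math. Res. Not. (2003), 735--753.

\bibitem{Miz15} T. Mizumachi,
\emph{Stability of line solitons for the KP-II equation in $\R^2$},
Mem. Amer. Math. Soc. \textbf{238} (2015), no.~1125.

\bibitem{Miz23} T. Mizumachi,
\emph{Linear stability of elastic 2-line solitons for the KP-II equation},
Quart. Appl. Math. \textbf{82} (2024), no.~1.

\bibitem{Miz26} T. Mizumachi,
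\emph{Spectral stability of resonant Y-solitons for the KP-II equation},
arXiv:2610.16378.

\bibitem{MT} T. Mizumachi and N. Tzvetkov,
\emph{Stability of the line soliton of the KP-II equation under periodic
transverse perturbations}, Math. Ann. \textbf{352} (2012), 659--690.

\bibitem{MST} L. Molinet, J.-C. Saut and N. Tzvetkov,
\emph{Global well-posedness for the KP-II equation on the background of a
non-localized solution}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire
\textbf{28} (2011), 653--676.

\bibitem{PW} R.~L. Pego and M.~I. Weinstein,
\emph{Asymptotic stability of solitary waves},
Comm. Math. Phys. \textbf{164} (1994), 305--349.

\bibitem{Pompili} L. Pompili,
\emph{On the B\"acklund transform and the stability of the line soliton of the
KP-II equation on $\R^2$}, arXiv:2412.12530.

\bibitem{SW} E.~M. Stein and G. Weiss,
\emph{Introduction to Fourier analysis on Euclidean spaces},
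Princeton University Press, 1971.

\bibitem{WH} J. Wang and M.~A. Hoefer,
\emph{Modulation theory of Y- and X-wave Kadomtsev--Petviashvili solitons},
arXiv:2610.31425.

\bibitem{Wu} D. Wu,
\emph{Stability of Kadomtsev--Petviashvili multi-line solitons},
Nonlinearity \textbf{38} (2025), no.~1.
\end{thebibliography}
\end{document}
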